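\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ee}{{\bf e}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Pf}{{\it Proof}\/. }
\newcommand{\QED}{ Q.E.D.\medskip}

\title{Multisummability of Formal Solutions of Irregular $A$-Hypergeometric Systems}
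\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Substituting $y=t^wx$ in an irregular $A$-hypergeometric system produces formal solutions in $t$ that usually diverge. We prove that they are multisummable for every matrix, parameter and weight vector. The levels and the singular directions are read off from a polyhedron. For very generic parameters, a $\Gamma$-series needs only the levels met by ascending edge paths of this polyhedron. We deduce a necessary and sufficient condition for the Borel summability of the Gevrey solutions along a coordinate hyperplane, and a similar condition for an arbitrary weight vector.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $A$ be an integer $d\times n$ matrix whose columns $a_1,\dots,a_n$ are distinct, nonzero and generate $\ZZ^d$, and let $\beta\in\CC^d$. The hypergeometric system $H_A(\beta)$ of \cite{GKZ} consists of the equations
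$$\sum_j a_j\,y_j\partial_jF=\beta F,\qquad \partial^{\ell_+}F=\partial^{\ell_-}F\quad(\ell=\ell_+-\ell_-\in\ker_\ZZ A).$$
It is regular if $\one=(1,\dots,1)$ lies in the row span of $A$ \cite{Hotta}, and we exclude this case. Its slopes along coordinate subspaces were found by M.~Schulze and U.~Walther \cite{SW}, and its Gevrey solutions by M.-C.~Fern\'andez-Fern\'andez \cite{Fer}; see \cite{BF,Tan} for their number at special parameters.

Fix $w\in\ZZ^n$ and write $t^wx=(t^{w_1}x_1,\dots,t^{w_n}x_n)$. The functions $F(t^wx)$ satisfy N.~Takayama's modified system \cite{Tak}. We take its extra parameter $\alpha$ to be zero, since it only multiplies solutions by $t^{-\alpha}$. By a {\em formal solution} we mean a solution
\begin{equation}\label{formal}
\psi(x,t)=t^\gamma\sum_{m\ge0}\psi_m(x)t^m,\qquad \gamma\in\CC,
\end{equation}
with coefficients holomorphic on a common open set. For $w=(0,\dots,0,1)$ this includes all formal solutions of $H_A(\beta)$ along $y_n=0$. The problem is to sum such series.

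F.-J.~Castro-Jim\'enez, M.-C.~Fern\'andez-Fern\'andez, T.~Koike and N.~Takayama \cite{CFKT} proved Borel summability, for very generic $\beta$ and for $x$ in some open set, in two situations. In the first, $\one$ is a combination of $w$ and the rows of $A$, and $\gamma$ avoids certain values \cite[Th.~8]{CFKT}. In the second, the umbrella of a certain submatrix is part of the umbrella of $A$ \cite[Th.~9]{CFKT}. Their last example shows that their growth estimate can fail without this inclusion. Later, Gevrey solutions along a hyperplane were realized as expansions of explicit integrals, for row matrices in \cite{CG} and for a class of matrices with a single slope in \cite{CFG}. We know of no earlier description of the summability for a general matrix.

Our description uses the polyhedron
\begin{equation}\label{Q}
Q=\{(u,k)\in\RR^d\times\RR:\ u\cdot a_j-w_j\le k\ \mbox{ for all } j\},
\end{equation}
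in which we call $k$ the {\em height}. We prove three results.
\begin{enumerate}
\item For all $A$, $\beta$ and $w$, every formal solution is multisummable at every $x$ in a dense Zariski open set. The levels are among the positive heights of the vertices of $Q$, and the singular directions come from critical values of explicit Laurent polynomials (Theorem \ref{thm-all}).
\item For very generic $\beta$, each $\Gamma$-series is attached to an edge of $Q$. Only the vertices reached from this edge by ascending paths contribute levels (Theorem \ref{thm-path}).
\item The series is therefore Borel summable if there is just one such vertex. This condition is also necessary for the Gevrey solutions along a coordinate hyperplane, for generic $w$, and, when all the series are considered together, for every $w$ (Theorem \ref{thm-borel}, Corollary \ref{cor}).
\end{enumerate}
For example, the divergent series in the last example of \cite{CFKT}, which depends on an integer $l\ge2$, is Borel summable for $l=2$. For $l\geq3$ it is not, but it is summable with the two levels $1/(l-1)$ and $2/(l-2)$.

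One might expect the set of levels in the second result to be always minimal. Example \ref{ex-notmin} disproves this, and we do not determine the minimal set in general. We also leave open the necessity in the third result for a single edge and an arbitrary $w$.

The first result combines the general theory of multisummability \cite{BBRS,MR} with a computation parallel to that of the slopes in \cite{SW,CFKT}. The other two rest on a further observation: rotating $x$ with the weight $w+k\one$ preserves the Stokes phenomenon of level $k$, and the eigenvalues of this rotation separate the points of height $k$ on the edges of $Q$. Related monodromy invariant subspaces of convergent solutions appear in \cite{Fer2}. The relations (\ref{SR}) that we obtain for the monodromy are those of toric $K$-theory, whose link with hypergeometric series is studied in \cite{BH}. The passage through one vertex resembles the discrepant toric wall-crossings of \cite{AS,Iri}.

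Section \ref{sec-gen} collects the analytic background. Sections \ref{sec-irr}, \ref{sec-mon} and \ref{sec-borel} prove the three results in turn, and the examples close Section \ref{sec-borel}. We write $\ee(s)=\exp(2\pi\ii s)$ and $|\ell|=\sum_j\ell_j$. We denote by $A_\eta$ the submatrix indexed by $\eta$, and by $\Delta_A$ the convex hull of the origin and the columns of $A$.

\section{Generalities on multisummability}\label{sec-gen}

Directions $\theta=\arg t$ are real numbers. Let $\cA$ be the sheaf on $\RR$ of holomorphic functions on small sectors at $t=0$ which have a power series asymptotic expansion. Let $\cA^{\le-k}$ consist of those which are $O(\exp(-c|t|^{-k}))$ for some $c>0$, and put $\cA^{\le-\infty}=0$.

\begin{definition}\label{def} {\rm (\cite{MR})
Let $K=\{k_1<\dots<k_r\}\subset\RR_{>0}$ and $k_{r+1}=\infty$. Put $I_0=\RR$ and $I_i=[\theta-\frac{\pi}{2k_i},\theta+\frac{\pi}{2k_i}]$. A series $\hat f\in\CC[[t]]$ is {\em $K$-summable in the direction $\theta$} if there are sections $f_i$ of $\cA/\cA^{\le-k_{i+1}}$ over $I_i$, $0\le i\le r$, such that $f_0$ is $2\pi$-periodic with expansion $\hat f$, and $f_i\equiv f_{i-1}$ modulo $\cA^{\le-k_i}$ on $I_i$. Its {\em sum} is $f_r$, and the sum of $t^\gamma\hat f$ is $t^\gamma f_r$.}
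\end{definition}

For $K=\emptyset$ this means convergence, and for $K=\{k\}$ it is Borel $k$-summability \cite{B}. The sum has $\hat f$ as Gevrey asymptotic expansion of order $1+1/k_1$. It is unique, and unchanged if $K$ is enlarged, because of the {\em relative Watson lemma} \cite{MR}: for $k<k'\le\infty$, the sheaf $\cA^{\le-k}/\cA^{\le-k'}$ has no nonzero section over a closed interval of length at least $\pi/k$.

Consider a holonomic system with polynomial coefficients for one unknown function of $(x,t)$. Suppose it is nonsingular for $x$ in a Zariski open set $X^1$ and small $t\ne0$. Its solutions on sectorial neighborhoods form a local system $\cV$ on $X^1\times S^1$. We use the Hukuhara--Turrittin--Sibuya theorem at the generic points of $t=0$.

\begin{theorem}\label{HTS} {\rm (\cite{Mal,And}, \cite[Ch.~10]{Sab})}
There are a dense Zariski open set $X^\circ\subset X^1$ and an integer $\nu>0$ with the following property. Near each point of $X^\circ\times S^1$, the sheaf $\cV$ has a basis $e^{q_a}g_a$. Each $q_a$ is a polynomial in $t^{-1/\nu}$ without constant term and with holomorphic coefficients. Each $g_a$ has an asymptotic expansion $\hat g_a\in t^{\gamma_a}{\mathcal O}[[t^{1/\nu}]][\log t]$, and the $e^{q_a}\hat g_a$ are a basis of the solutions of this formal type. The leading coefficients of the nonzero $q_a$ and $q_a-q_b$ vanish nowhere.
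\end{theorem}

At the points where none of these leading terms is purely imaginary, every nonzero solution $f$ has a {\em dominant exponential}: $f=e^qg$, where $g$ has a nonzero expansion. If $q=c(x)t^{-k}+\cdots$, then for generic $x$
\begin{equation}\label{limsup}
\limsup_{t\to0,\ \arg t=\theta}|t|^k\log|f(x,t)|=\Re\big(c(x)e^{-\ii k\theta}\big).
\end{equation}
In particular, the growth conditions below may be checked separately for each $x$ in an open set.

Let $0=k_0<k_1<\dots<k_r<k_{r+1}=\infty$ include the degrees of all the $q_a$ in $t^{-1}$. Let $\cV_i^+\subset\cV$ consist of the solutions which are $O(\exp|t|^{-k})$ for some $k<k_{i+1}$. Let $\cV_i^-$ consist of those which are $O(\exp(-c|t|^{-k_{i+1}}))$ for some $c>0$, with $\cV_r^-=0$. Then $\cV_i^-$ is locally spanned by the basis elements for which $q_a$ has degree at least $k_{i+1}$ and a leading term with negative real part. Adding those of degree at most $k_i$ gives $\cV_i^+$. Hence
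$$\cG_i=\cV_i^+/\cV_i^-$$
is a local system on $X^\circ\times S^1$. We have $\cG_r=\cV$. The sheaves $\cV_0^+$ and $\cV_0^-$ consist of the solutions of moderate growth and of the flat ones, so $\cG_0$ is the local system of formal solutions with $q=0$. For $i\geq1$, the subsheaves $\cN_i=\cV_{i-1}^-/\cV_i^-$ and $\cP_i=\cV_{i-1}^+/\cV_i^-$ of $\cG_i$ fit into an exact sequence
\begin{equation}\label{seq}
0\longrightarrow\cN_i\longrightarrow\cP_i\longrightarrow\cG_{i-1}\longrightarrow0 .
\end{equation}
The next lemma is the mechanism of \cite{MR}, with parameters.

\begin{lemma}\label{lift}
Suppose that no $q_a$ of degree $k_i$ has a negative real leading term at $(x,\theta)$. Then each section $f$ of $\cG_{i-1}$ over $\{x\}\times I_i$ lifts to a unique section $\Sigma_if$ of $\cP_i$. The map $\Sigma_i:\cG_{i-1}\to\cG_i$ is injective and locally constant in $(x,\theta)$.
\end{lemma}

\Pf A section of $\cN_i$ over $\{x\}\times I_i$ extends to nearby $x$, so it is zero by the relative Watson lemma. Locally, $\cN_i$ is a direct sum indexed by the $q_a$ of degree $k_i$. Each summand is the constant sheaf, extended by zero, on the set where the leading term has negative real part. By hypothesis this set meets $I_i$ in a half-open interval or not at all. Thus $\cN_i$ has Euler characteristic zero on $I_i$, and $H^1(I_i,\cN_i)=0$ as well. Now use (\ref{seq}). A lift extends to a neighborhood of the compact set $\{x\}\times I_i$, so uniqueness gives local constancy.\QED

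\section{On the irregularity along a monomial curve}\label{sec-irr}

For a face $G$ of $Q$, let $\eta(G)$ be the set of indices for which equality holds in (\ref{Q}) on $G$. As $\one$ is not in the row span of $A$, the polyhedron contains no line, and each face contains a vertex. From now on $k_1<\dots<k_r$ are the positive heights of the vertices. The numbers $1+1/k_i$ are the slopes of \cite[Cor.~5]{CFKT}.

A face is {\em horizontal} if the height is constant on it; vertices are horizontal. Let $C_i(x)$ be the finite set of nonzero critical values on $(\CC^*)^d$ of the Laurent polynomials
$$F_G(x,z)=\sum_{j\in\eta(G)}x_jz^{a_j},\qquad G\mbox{ horizontal of height }k_i .$$
If $(u,k_i)\in G$, then $F_G(\lambda^{w+k_i\one}x,z)=F_G(x,\lambda^uz)$. Therefore
\begin{equation}\label{hom}
C_i(\lambda x)=\lambda C_i(x),\qquad C_i(\lambda^{w+k_i\one}x)=C_i(x).
\end{equation}
For every $\beta$, the singularities of $H_A(\beta)$ lie in a hypersurface stable under $y\mapsto\lambda y$ and $y\mapsto\lambda^{uA}y$, $u\in\ZZ^d$ \cite[Sec.~3]{Ado}. So we can choose a dense Zariski open set $X^1\subset(\CC^*)^n$, stable under $x\mapsto\lambda x$ and $x\mapsto\lambda^wx$, over which $t^wx$ is nonsingular for small $t$ and the sets $C_i(x)$ form finite unramified coverings. Let $X^\circ\subset X^1$ be given by Theorem \ref{HTS} for the modified system. The {\em wall} of level $k_i$ is
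$$W_i=\{(x,\theta):\ ce^{-\ii k_i\theta}\in\RR_{<0}\mbox{ for some }c\in C_i(x)\}.$$
For each $x$ it contains finitely many directions modulo $2\pi$.

\begin{theorem}\label{thm-all}
Let $A$, $\beta$ and $w$ be arbitrary, and let $\psi$ be a formal solution near $x\in X^\circ$. Then $\psi$ is $\{k_1,\dots,k_r\}$-summable in every direction $\theta$ such that $(x,\theta)$ lies on no wall, locally uniformly in $x$. Its sum is $F(t^wx)$ for a holomorphic solution $F$ of $H_A(\beta)$.
\end{theorem}

\begin{remark}{\rm
Under the assumption of \cite[Th.~8]{CFKT}, the polyhedron $Q$ is a cone, so $r\le1$. Borel summability thus holds there with no condition on $\beta$ or $\gamma$.}
\end{remark}

We use Farkas' lemma in the following form. Let $k$ be rational and $J\subset\{1,\dots,n\}$. Suppose that $(w+k\one)\cdot\ell\le0$ for every $\ell\in\ker_\ZZ A$ with $\supp\ell_+\subset J$. Then
\begin{equation}\label{farkas}
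w+k\one=uA+\delta,\qquad \delta\ge0,\qquad \delta_j=0\ \mbox{ for }j\in J,
\end{equation}
for some $u$; in particular $(u,k)\in Q$. By strict complementarity we may also require $\delta_j>0$ for each $j\notin J$, unless one of these $\ell$ has $(w+k\one)\cdot\ell=0$ and $\ell_j<0$.

\begin{lemma}\label{expo}
Let $q=c(x)t^{-k}+\cdots$ be one of the nonzero $q_a$, and put $\xi_j=x_j\,\partial c/\partial x_j$. Then $k=k_i$ for some $i$, and $c(x)\in C_i(x)$. Moreover $A\xi=0$ and $c=\sum_j\xi_j$.
\end{lemma}

\Pf Substitute $e^q\hat g$ in the equations and take the lowest order terms in $t$. The Euler equations give $A\xi=0$, and $t\partial_t=\sum_j w_jx_j\partial_{x_j}$ gives $-kc=w\cdot\xi$. The toric equations read
\begin{equation}\label{toric}
\partial_x^{\ell_+}f=t^{w\cdot\ell}\,\partial_x^{\ell_-}f .
\end{equation}
They give $\xi^{\ell_+}=0$ if $(w+k\one)\cdot\ell>0$, and $(\xi/x)^{\ell_+}=(\xi/x)^{\ell_-}$ if $(w+k\one)\cdot\ell=0$.

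Take $x$ generic and $J=\supp\xi$. These relations yield (\ref{farkas}) with $\delta_j>0$ for all $j\notin J$. So $J=\eta(G)$ for the smallest face $G$ containing $(u,k)$. The relations supported on $J$ show that $\xi_j=x_jz^{a_j}$ for $j\in J$, with some $z\in(\CC^*)^d$. Then $A\xi=0$ says that $z$ is a critical point of $F_G$. For any point $(u',k')\in G$ we have $w\cdot\xi=-k'\sum_j\xi_j$. Since $w\cdot\xi=-kc\ne0$, the face $G$ is horizontal and $c=\sum_j\xi_j=F_G(x,z)$. The conclusion extends to all of $X^\circ$ by continuity.\QED

{\it Proof of Theorem \ref{thm-all}}\/. By Lemma \ref{expo}, Section \ref{sec-gen} applies with our $k_i$, and $\Sigma_i$ is defined off $W_i$. Regard $\psi$ as a section $f_0$ of $\cG_0$ over $\{x\}\times\RR$, and put $f_i=\Sigma_if_{i-1}$. On $I_i$ the local representatives of $f_i$ and $f_{i-1}$ differ by elements of $\cV_{i-1}^-$. By induction they all have the expansion $\psi$. Hence the $t^{-\gamma}f_i$ satisfy Definition \ref{def}, uniformly near $x$, and $f_r$ is a section of $\cV$.\QED

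\section{Monodromy and the levels of a $\Gamma$-series}\label{sec-mon}

From now on $\beta$ is {\em very generic}: $u\cdot\beta\notin\ZZ$ for all nonzero $u\in\ZZ^d$ of norm at most a constant depending only on $A$ and $w$. The constant is taken large enough for the finitely many vectors $u$ used below. This excludes a locally finite union of hyperplanes, which is stable under translation by $\ZZ^d$.

\subsection{Edges and $\Gamma$-series}

The word {\em edge} will mean a nonhorizontal edge of $Q$, bounded or not. An edge $E$ lies on a line $k\mapsto(u_E+kh_E,k)$. The matrix $A_{\eta(E)}$ has rank $d$, and
\begin{equation}\label{edge}
u_E\cdot a_j=w_j,\qquad h_E\cdot a_j=1\qquad(j\in\eta(E)).
\end{equation}
An edge {\em ascends} from its lower endpoint and {\em descends} from its upper endpoint. It is {\em initial} if it contains a point of height zero and points of positive height. For an initial edge $E$, let $K(E)$ be the set of heights of the vertices reached by paths that start by going up $E$ and continue along ascending edges. Fix an integer $D>0$ such that all $Du_E$, $Dh_E$ and $Dk_i$ are integral.

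Let $\sigma$ index $d$ independent columns, and let $Av=\beta$ with $v_j\in\NN$ for $j\notin\sigma$. Then $v_j\notin\ZZ$ for $j\in\sigma$, and
$$\varphi_v(y)=\sum_{\ell\in\ker_\ZZ A}\frac{y^{v+\ell}}{\Gamma(\one+v+\ell)}$$
formally solves $H_A(\beta)$. A generic vector $w'$, fixed once and for all, induces a regular triangulation $\cT_E$ of each $A_{\eta(E)}$. If $E$ is initial and $\sigma\in\cT_E$, we say that $\varphi_v(t^wx)$ is {\em attached} to $E$. These are the formal solutions constructed in \cite[Lemma 4, Th.~5]{CFKT}. Their coefficients converge on the Reinhardt domain $U\subset(\CC^*)^n$ given, for small $R>0$, by
$$|x_j|<R\,\big|x_\sigma^{A_\sigma^{-1}a_j}\big|\qquad(E\mbox{ initial},\ \sigma\in\cT_E,\ j\in\eta(E)\setminus\sigma).$$

\begin{theorem}\label{thm-path}
Let $\beta$ be very generic. Let $\psi$ be a $\Gamma$-series attached to an initial edge $E$, or any of its analytic continuations in $X^\circ$. Then $\psi$ is $K(E)$-summable at every $(x,\theta)$ which lies on no wall $W_i$ with $k_i\in K(E)$. The sum is a holomorphic solution.
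\end{theorem}

The rest of the section proves this theorem.

\subsection{Relations in the monodromy}

Each $\cG_i$ extends to a local system on $X^1\times S^1$. Indeed, take a small ball in $X^1$ and an interval of directions on which no $ct^{-k_l}$, $c\in C_l(x)$, is purely imaginary. There $\cV$ is constant, and its subsheaves $\cV_i^\pm$ are locally constant, hence constant, above $X^\circ$. So $\cG_i$ has no local monodromy around $X^1\setminus X^\circ$.

For $m\in\ZZ^n$, let $M^m$ be continuation along the loop $s\mapsto(\ee(sm_j)x_j)_j$, $0\le s\le1$. As $X^1$ is stable under the two actions, $M^w$ and $M^\one$ are commuting automorphisms of the local system $\cG_i$.

The set $X^\circ$ contains compact tori $\TT=\{|x_j|=\rho_j\mbox{ for all }j\}$, even inside $U$: it suffices that one monomial dominate on $\TT$ in a nonzero polynomial vanishing off $X^\circ$. Over such a torus all the $M^m$ are defined and commute. We write $M_j$ for the rotation of $x_j$ alone. The Euler equations give
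\begin{equation}\label{euler}
M^{uA}=\ee(u\cdot\beta)\qquad(u\in\ZZ^d).
\end{equation}

\begin{lemma}\label{taylor}
Let $k>0$ satisfy $k_i\le k<k_{i+1}$, and let $\ell\in\ker_\ZZ A$ satisfy $(w+k\one)\cdot\ell>0$. Let $S\subset\supp\ell_+$, and obtain $b$ from $\ell_+$ by replacing the coordinates in $S$ by zero. Let $f$ be a germ of $\cG_i$ at $(x^0,\theta^0)$, with $x^0\in\TT$, and let $g$ be a solution representing $\prod_{j\in S}(M_j-1)f$. For $\epsilon>0$ put $N=\lceil\epsilon|t|^{-k}\rceil$. Then $\partial_x^{Nb}g/(Nb)!$ is {\em negligible}, that is, $O(\exp(-R|t|^{-k}))$ for every $R$, on a neighborhood of $(x^0,\theta^0)$ independent of $\epsilon$.
\end{lemma}

\Pf For $x$ near $x^0$ and $s\in[0,1]^S$, put $z_j=\ee(s_j)x_j$ for $j\in S$ and $z_j=x_j$ otherwise. Cut $[0,1]^S$ by a grid into small boxes $B$. On a fixed complex neighborhood of the image of each box, represent the continuation of $f$ by a solution $f_B$. Then $|f_B|\le\exp(C|t|^{-k})$, and for adjacent boxes $f_B-f_{B'}$ is negligible. Multiplication by $C^N$ preserves negligibility.

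Equation (\ref{toric}) for $N\ell$, Cauchy's inequalities and Stirling's formula give
\begin{equation}\label{small}
\frac{|\partial^{N\ell_+}f_B|}{(N\ell_+)!}\le C^N|t|^{Nw\cdot\ell}N^{-N|\ell|}e^{C|t|^{-k}}\le\big(C_\epsilon|t|^{(w+k\one)\cdot\ell}\big)^Ne^{C|t|^{-k}},
\end{equation}
which is negligible.

Put $g_B=\partial^{Nb}f_B/(Nb)!$. Let $P_B(z)$ be the value at $x$ of the Taylor polynomial of $g_B$ centered at $z$, of degree less than $N\ell_j$ in each variable $j\in S$. Differentiation makes this sum telescope:
$$\Big(\prod_{j\in S}\partial_{z_j}\Big)P_B(z)=\frac{\partial^{N\ell_+}f_B(z)}{(Nb)!}\prod_{j\in S}\frac{(x_j-z_j)^{N\ell_j-1}}{(N\ell_j-1)!}.$$
Integrate over $B$. By (\ref{small}), the alternating sum of $P_B$ over the corners of $B$ is negligible. Now add over all boxes. At a common corner, $P_B-P_{B'}$ is negligible by Cauchy's inequalities. So, up to negligible terms, everything cancels except at the corners of $[0,1]^S$. There $z=x$ and $P_B(z)=g_B(x)$, and the remaining alternating sum is $\partial^{Nb}g/(Nb)!$ up to a negligible term.\QED

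Take $k_i<k<k_{i+1}$ and $S=\supp\ell_+$. Then $g$ itself is negligible, so it lies in $\cV_i^-$. We obtain, over $\TT$,
\begin{equation}\label{SR}
\prod_{j\in\supp\ell_+}(M_j-1)=0\ \mbox{ on }\cG_i\qquad\mbox{if }\ (w+k\one)\cdot\ell>0 .
\end{equation}

\begin{proposition}\label{decomp}
There is a decomposition of local systems $\cG_i=\bigoplus_EV_E^i$, indexed by the edges which meet the region $k_i<k<k_{i+1}$, such that
$$M^{Dw}=\ee(Du_E\cdot\beta),\qquad M^{D\one}=\ee(Dh_E\cdot\beta)\qquad\mbox{on }V_E^i .$$
Over $\TT$ we have $M_j=1$ on $V^i_E$ for $j\notin\eta(E)$.
\end{proposition}

\Pf Fix a rational $k$ with $k_i<k<k_{i+1}$. Let $L\neq0$ be a joint generalized eigenspace of $M_1,\dots,M_n$ in a stalk over $\TT$. Let $J$ be the set of indices for which the eigenvalue is not $1$. Then $M_j-1$ is invertible on $L$ for $j\in J$. By (\ref{SR}), Farkas' lemma applies to $J$ and gives (\ref{farkas}).

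The matrix $A_J$ has rank $d$. Otherwise a primitive normal $u'$ to a hyperplane spanned by columns of $A$ would annihilate $A_J$, and (\ref{euler}) would give $u'\cdot\beta\in\ZZ$. Hence $(u,k)$ lies on an edge $E$ with $J\subset\eta(E)$, and $\delta_j>0$ for $j\notin\eta(E)$.

For $j\notin\eta(E)$, choose $\ell\in\ker_\ZZ A$ supported on $J\cup\{j\}$ with $\ell_j>0$. Then $(w+k\one)\cdot\ell=\delta_j\ell_j>0$, and (\ref{SR}) gives $M_j=1$ on $L$. By (\ref{edge}), the vectors $Dw-Du_EA$ and $D\one-Dh_EA$ are supported outside $\eta(E)$. So (\ref{euler}) gives the stated scalars. Distinct edges give distinct pairs of scalars. The joint eigenspaces of the automorphisms $M^{Dw}$ and $M^{D\one}$ are the required local systems.\QED

The same computation shows that a $\Gamma$-series attached to $E$ lies in $V_E^0$.

\subsection{Crossing a level}

Put $T_i=M^{D^2(w+k_i\one)}$. It acts on $V_E^{i-1}$ and on $V_E^i$ by the scalar $\ee(D^2(u_E+k_ih_E)\cdot\beta)$. As $\beta$ is very generic, this scalar determines the point of height $k_i$ on the line of $E$.

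By (\ref{hom}), the elements of $C_i(x)$ are constant along the loop defining $T_i$. If this loop lies in $X^\circ$, then $T_i$ preserves the sequence (\ref{seq}) and commutes with $\Sigma_i$. Such $x$ are dense, so $T_i\Sigma_i=\Sigma_iT_i$ everywhere off $W_i$.

\begin{proposition}\label{cross}
Let $E$ meet the region $k_{i-1}<k<k_i$.
\begin{enumerate}
\item[(a)] If $E$ ends at a vertex $p$ of height $k_i$, then $\Sigma_iV_E^{i-1}\subset\bigoplus V_{E'}^i$, where $E'$ runs over the edges ascending from $p$.
\item[(b)] Otherwise $V_E^i\subset\cP_i$ everywhere, and $V_E^i\to V_E^{i-1}$ is an isomorphism of local systems. Its inverse is $\Sigma_i$, which therefore has no jump on $V_E^{i-1}$.
\end{enumerate}
\end{proposition}

\Pf The commutation with $T_i$ gives (a). In case (b) it gives $\Sigma_iV_E^{i-1}\subset V_E^i$.

For (b), put $k=k_i$ and work at a point $(x^0,\theta^0)$ over $\TT$ where solutions have dominant exponentials. Let $g$ represent a nonzero element of $V_E^i$. Its dominant exponential has degree at most $k$. We claim that the degree is less than $k$.

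Fix $j\notin\eta(E)$. The point of height $k$ is interior to $E$. So for each generalized eigenspace $L\subset V_E^i$, the vector $\ell$ in the previous proof still satisfies $(w+k\one)\cdot\ell>0$. Apply Lemma \ref{taylor} with $S=\supp\ell_+\setminus\{j\}$. Since $\prod_{l\in S}(M_l-1)$ is invertible on $L$, the conclusion holds for every element of $L$. Now use Taylor's formula and add over the spaces $L$. For every $\epsilon>0$, on a fixed disc $|x_j-x_j^0|\le2\rho$, the function $g$ is a polynomial in $x_j$ of degree at most $\epsilon|t|^{-k}$ plus a negligible term.

A polynomial of degree $m$ has maximum modulus on this disc at most $2^m$ times its maximum modulus on the concentric disc of radius $\rho$. Suppose the dominant exponential of $g$ is $c(x)t^{-k}+\cdots$. Using (\ref{limsup}) and letting $\epsilon\to0$, we see that the harmonic function $\Re(ce^{-\ii k\theta^0})$ of $x_j$ has the same maximum on both discs. Hence $\partial c/\partial x_j=0$. Thus the vector $\xi$ of Lemma \ref{expo} is supported on $\eta(E)$, and
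$$c=\sum_j\xi_j=h_E\cdot A\xi=0 .$$
This contradiction proves the claim.

At our point, therefore, $V_E^i$ lies in $\cP_i$ and meets $\cN_i$ trivially. Its projection to $\cG_{i-1}$ commutes with $T_i$, so it injects into $V_E^{i-1}$. By comparison of ranks, $\Sigma_i:V_E^{i-1}\to V_E^i$ is bijective at every point off $W_i$. The corresponding intervals $\{x\}\times I_i$ cover $X^\circ\times S^1$, and (b) follows.\QED

{\it Proof of Theorem \ref{thm-path}}\/. Put $f_0=\psi\in V_E^0$ and $f_i=\Sigma_if_{i-1}$. By Proposition \ref{cross} and induction, $f_i$ has components only on edges belonging to ascending paths that start with $E$. If $k_i\notin K(E)$, none of these edges ends at height $k_i$. Then Proposition \ref{cross}(b) lifts $f_{i-1}$ to $\cP_i$ on all of $\{x\}\times\RR$, compatibly with the monodromy in $t$, and with no condition on $\theta$. So $f_i$ can replace $f_{i-1}$ on the interval where the latter was used, and the level $k_i$ drops out of the chain in Definition \ref{def}.\QED

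\section{Borel summability revisited}\label{sec-borel}

Let $E$ be an initial edge whose upper endpoint $p$ has height $k=k_i$. The series attached to $E$ have Gevrey index $1+1/k$ \cite{CFKT}. Fix any nonempty open Reinhardt set $\Omega\subset U\cap X^\circ$. We call such a series {\em Borel summable on $\Omega$} if, for each $x\in\Omega$, it is $k$-summable in all but finitely many directions. If an initial edge has no upper endpoint, its series converge by Theorem \ref{thm-path}, and we count them as Borel summable.

\begin{theorem}\label{thm-borel}
Let $\beta$ be very generic, and suppose that $Q$ has an initial edge.
\begin{enumerate}
\item[(a)] If all the edges ascending from $p$ are unbounded, then the series attached to $E$ are $k$-summable at every $(x,\theta)\notin W_i$, $x\in X^\circ$.
\item[(b)] Suppose that $\eta(p)\setminus\eta(E)$ has one element. If all the series attached to $E$ are Borel summable on $\Omega$, then all the edges ascending from $p$ are unbounded. If $\eta(E)$ has $d$ elements, the summability of one of these series is enough.
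\item[(c)] For any $w$, the series attached to all the initial edges are Borel summable on $\Omega$ if and only if no bounded edge ascends from a vertex of positive height.
\end{enumerate}
\end{theorem}

For generic $w$ each vertex lies on exactly $d+1$ facets, so (a) and (b) decide the summability of each single series.

Now take $w=(0,\dots,0,1)$ and $A'=(a_1,\dots,a_{n-1})$. Let $\tau$ be a facet of $\Delta_{A'}$ not containing the origin, with equation $h_\tau=1$, and put $s_\tau=h_\tau\cdot a_n$. It gives an initial edge $\{(kh_\tau,k)\}$. If $s_\tau>1$, this edge ends at height $1/(s_\tau-1)$, at a vertex with $\eta(p)=\tau\cup\{n\}$. All vertices of positive height arise in this way, and two of them are joined when the facets are adjacent. The edges ascending from $p$ have directions $(h,1)$, where $h=1$ defines a facet of $\Delta_{A_{\eta(p)}}$. Such an edge is unbounded exactly when $h\cdot a_j\le1$ for all $j$. Our three theorems therefore give the following.

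\begin{corollary}\label{cor}
For every $\beta$, each formal solution of $H_A(\beta)$ along $y_n=0$ at a generic point is multisummable, with levels among the numbers $1/(s_\tau-1)$, $s_\tau>1$. Let $\beta$ be very generic and $s_\tau>1$. Then the Gevrey solutions attached to $\tau$ need only the levels of the facets reached from $\tau$ by chains of adjacent facets along which $s$ strictly decreases. They are all Borel summable on $\Omega$ if and only if every facet of $\Delta_{A_{\tau\cup\{n\}}}$ not containing the origin is contained in a facet of $\Delta_A$.
\end{corollary}

The hypothesis of \cite[Th.~9]{CFKT} requires in addition that these facets contain no further column of $A$.

\subsection{Reduction to one vertex}

Part (a) and the ``if'' part of (c) are cases of Theorem \ref{thm-path}. For the converses, suppose that a bounded edge $E'$ ascends from $p$.

Put $B=A_{\eta(p)}$, considered in the lattice $\ZZ B$. Its polyhedron is the tangent cone of $Q$ at $p=(u_p,k)$. The previous sections apply to $H_B(\beta')$ for every $\beta'\in\beta+\ZZ^d$, with the single level $k$. The solutions of $H_B(\beta')$ satisfy
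$$F(t^wx)=t^{u_p\cdot\beta'}F(t^{-k}x).$$
For $y$ generic, $F(\lambda y)$ has no singularity at any $\lambda\ne0$. It has moderate growth as $\lambda\to0$, by Lemma \ref{expo} for the weight $-w$.

Choose a polynomial $P$ equal to $1$ at $\ee(Dh_{E'}\cdot\beta)$ and to $0$ at $\ee(Dh_{E''}\cdot\beta)$ for the other edges $E''$ ascending from $p$. Put $\Pi=P(M^{D\one})$. On the solutions of $H_B(\beta')$, this is the projection onto $V_{E'}^1$. It is nonzero, since the $\Gamma$-series of a simplex in the facet $\eta(E')$ of $\Delta_B$ converge on an open set \cite[Th.~3.11]{Fer}.

\begin{lemma}\label{restrict}
Suppose that the series $\psi=\varphi_v(t^wx)$ attached to $E$ is Borel summable on $\Omega$. Let $m\in\NN^n$, and let $g$ be obtained from $\partial^m\varphi_v$ by setting $y_j=0$ for $j\notin\eta(p)$. Then $\Pi$ annihilates the $k$-sum of $g(t^wx)$ at every $(x,\theta)\notin W_i$, $x\in\Omega$.
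\end{lemma}

\Pf Let $(x,\theta)$ lie on no wall, and let $f$ be the sum of $\psi$ given by Theorem \ref{thm-path}. It is unchanged at nearby points. By uniqueness, for each nearby $x$ it is the $k$-sum in directions on both sides of $\theta$. Hence $f$ has moderate growth on $\{x\}\times I_i$, and its class in $\cG_i$ there is $\Sigma_i\psi$.

Let $\theta$ cross a wall of higher level at a point outside $W_i$. The sums on the two sides have the same class in $\cG_i$ on an interval of length close to $\pi/k>\pi/k_{i+1}$. By the relative Watson lemma they are equal. Walls of lower level play no role, by Proposition \ref{cross}(b). So the $k$-sum $f$ is defined and locally constant on all of $(\Omega\times S^1)\setminus W_i$.

The loop of $T_i$ stays in this set. Therefore $T_if=\ee(D^2u_p\cdot\beta)f$, as for $\psi$. By Proposition \ref{decomp} for $\cG_r=\cV$, the solution $f$ has components only on edges that are unbounded above and whose lines pass through $p$. These ascend from $p$ and differ from $E'$. Thus $\Pi f=0$.

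Write $f=F(t^wx)$, $\mu=D^2(w+k\one)$ and $\beta'=\beta-Am$. Consider
$$\int_0^1\ee(-sD^2u_p\cdot\beta')\,(\partial^mF)\big((\ee(s\mu_j)t^{w_j}x_j)_j\big)\,ds .$$
It is annihilated by $\Pi$. It has a Gevrey expansion on $I_i$, obtained by integrating term by term. We have $w+k\one=u_pA+\delta$, where $\delta_j=0$ on $\eta(p)$ and $\delta_j>0$ elsewhere. A monomial $y^\nu$ of $\partial^m\varphi_v$ is thus multiplied by $\int_0^1\ee(sD^2\delta\cdot\nu)\,ds$. Here $D^2\delta\cdot\nu\in\NN$, and it vanishes only for the monomials of $g$. So the integral is the $k$-sum of $g$.\QED

\begin{lemma}\label{span}
Let $E$ be an initial edge descending from $p$, let $m\in\NN^n$ be supported on $\eta(p)$, and put $\beta'=\beta-Am$. At generic points of $U$, the space $V_E^0$ of $H_B(\beta')$ is spanned by the $\Gamma$-series of $B$ for the simplices of $\cT_E$. Each of them is a series $g$ as in Lemma \ref{restrict}. The first assertion holds for any $\beta'\in\beta+\ZZ^d$.
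\end{lemma}

\Pf By analytic continuation we may work over a torus in $U$ to which Proposition \ref{decomp} applies. An element of $V_E^0$ has no logarithm of $t$, and it has a Laurent expansion in the variables of $\eta(p)\setminus\eta(E)$. Each Laurent coefficient solves a system with the homogeneous matrix $A_{\eta(E)}$ and a nonresonant parameter. So it is a combination of the convergent $\Gamma$-series of $\cT_E$ \cite{GKZ,Ado}. Our element is thus a sum $\sum c_\nu y^\nu$, in which the nonintegral coordinates of each $\nu$ form a simplex $\sigma\in\cT_E$.

Suppose $c_\nu\ne0$ and $\nu_j<0$ for some $j\in\eta(p)\setminus\eta(E)$. Take $\ell\in\ker_\ZZ B$ supported on $\sigma\cup\{j\}$ with $\ell_j>0$. The toric equation gives $c_{\nu-N\ell}\ne0$ for all $N\ge0$. But $w\cdot\ell>0$, and the order in $t$ is bounded below. So all integral coordinates of $\nu$ are nonnegative. The toric equations then show that $c_\nu\Gamma(\one+\nu)$ is constant among such $\nu$ in each coset of $\ker_\ZZ B$. This proves the first assertion. Finally, the $\Gamma$-series of $B$ with exponent $v'$ is the restriction of $\partial^m\varphi_{v'+m}$.\QED

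\subsection{Proof of the converses}

{\it Proof of Theorem \ref{thm-borel}(b)}\/. Let $\eta(p)=\eta(E)\cup\{j\}$. Put $z=y_j$, $y'=y_{\eta(E)}$ and $\kappa=1/(h_E\cdot a_j-1)$. The solutions of $H_B(\beta')$ satisfy $F(t^wx)=t^{u_E\cdot\beta'}F(x',t^{k/\kappa}x_j)$. So $k$-summation in $t$ is $\kappa$-summation in $z$, and formal solutions that are power series in $z$ lie in $V_E^0$. Fix a generic $x\in\Omega$.

We first find a solution $\Phi$ of $H_B(\beta)$, with $\Pi\Phi\ne0$, which is flat at $z=0$ on an open interval of directions of length $\pi/\kappa$. All nonzero $q_a$ have degree $\kappa$ in $z^{-1}$. Hence the basis of Theorem \ref{HTS} can be chosen on any open interval of this length, by taking lateral sums of a formal fundamental matrix \cite{BBRS}. On the interval where $e^{q_a}$ decays, the corresponding basis element is flat. Such elements span $\cV_0^-$ in every direction.

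If $\Pi$ annihilated all of them, it would annihilate every flat solution. In a basis on a generic interval of length $\pi/\kappa$, each element with $q_a\neq0$ is flat somewhere. So $\Pi$ would induce a surjection $\cG_0\to V_{E'}^1$ of local systems on $\{x\}\times S^1$. It would commute with the monodromy $M^w$ in $t$. This is impossible, because the eigenvalues of $M^{Dw}$ on $\cG_0$ belong to descending edges and differ from that of $E'$. Hence $\Phi$ exists.

The solution $\Phi$ has moderate growth at $z=\infty$. Replace it by $\partial_z^N\Phi$, which solves $H_B(\beta')$ with $\beta'=\beta-Na_j$ and is $O(|z|^{-1})$ at infinity for large $N$. We still have $\Pi\Phi\ne0$, since a solution polynomial in $z$ has the eigenvalue of $E$ under $M^{D\one}$, not that of $E'$.

Let $\theta_0$ be the center of the interval of flatness, and form the Cauchy--Heine transform
$$\Psi(y',z)=\frac1{2\pi\ii}\int_0^{e^{\ii\theta_0}\infty}\frac{\Phi(y',\zeta)}{\zeta-z}\,d\zeta .$$
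Since $\Phi$ vanishes at both ends of the ray, the transform commutes with $\partial_z$ and $z\partial_z$. It also commutes with the operators in $y'$. So $\Psi$ solves $H_B(\beta')$, and its expansion $\hat\Psi$ at $z=0$ is a power series solution. By rotating the ray, $\Psi$ continues with the same expansion to
$$\theta_0-\frac{\pi}{2\kappa}<\arg z<\theta_0+2\pi+\frac{\pi}{2\kappa}.$$
Thus it is the $\kappa$-sum of $\hat\Psi$ in all directions between $\theta_0$ and $\theta_0+2\pi$. By the residue theorem, the sums on the two sides of $\theta_0$ differ by $\pm\Phi$. If all the series attached to $E$ were Borel summable on $\Omega$, Lemmas \ref{restrict} and \ref{span} would show that $\Pi$ annihilates both sums. This contradicts $\Pi\Phi\neq0$.

Finally, suppose that $\eta(E)$ has $d$ elements and that a single $\varphi_v$ is Borel summable. Let $m^0$ be the part of $v$ outside $\eta(p)$, and repeat the construction starting from $\beta-Am^0$. Let $b$ be the order of $a_j$ modulo $\ZZ A_{\eta(E)}$. Keep in $\hat\Psi$ only the powers of $z$ congruent to $v_j-N$ modulo $b$. The result is a formal solution, and by Lemma \ref{span} it is a multiple of the restriction of $\partial_j^N\partial^{m^0}\varphi_v$. It is also a weighted average of the series $\hat\Psi(y',\omega z)$ with $\omega^b=1$. Only the term $\omega=1$ jumps at $\theta_0$, so the jump is $\pm\Phi/b$. This again contradicts Lemma \ref{restrict}.\QED

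{\it Proof of Theorem \ref{thm-borel}(c)}\/. Suppose that all the series are Borel summable on $\Omega$. Let $p$ be a lowest vertex of positive height from which a bounded edge $E'$ ascends. Since $Q$ has points of height zero, some edge $E$ descends from $p$. By the choice of $p$, every edge descending from $p$ is initial.

Take $d$ independent columns $\sigma'\subset\eta(E')$. Choose $m\in\NN^n$ supported on $\sigma'$ such that $\beta'=\beta-Am$ has $-\Re\beta'$ in the open cone of $\sigma'$. For $\Re y_j<0$ the integral
\begin{equation}\label{int}
F(y)=\int_{\RR_{>0}^d}\exp\Big(\sum_{j\in\eta(p)}y_jz^{a_j}\Big)z^{-\beta'}\,\frac{dz_1}{z_1}\cdots\frac{dz_d}{z_d}
\end{equation}
converges and solves $H_B(\beta')$. For any $h\in\RR^d$,
\begin{equation}\label{scale}
F(\lambda y)=\lambda^{h\cdot\beta'}F\big((\lambda^{1-h\cdot a_j}y_j)_j\big).
\end{equation}

Take $x\in\Omega$ generic and close to a point with negative real coordinates. We have $h_E\cdot a_j\ge1$ on $\eta(p)$. So (\ref{scale}) with $h=\epsilon h_E$, for small $\epsilon>0$, shows that $F(\lambda x)$ has moderate growth as $\lambda\to\infty$ in a sector of opening greater than $\pi$. By the uniqueness in Lemma \ref{lift}, $F(t^wx)$ is the $k$-sum of its class in $\cG_0$. Proposition \ref{decomp} and Lemmas \ref{restrict} and \ref{span} give $\Pi F=0$. Hence, near $\lambda=0$,
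$$F(\lambda x)=\sum_{E''\ne E'}\lambda^{h_{E''}\cdot\beta'}R_{E''}(\lambda^{1/D}),$$
with the $R_{E''}$ meromorphic. The exponent $h_{E'}\cdot\beta'$ does not occur in this sum.

Now use (\ref{scale}) with $h=h_{E'}$. By dominated convergence, as $\lambda\to0^+$ the function $\lambda^{-h_{E'}\cdot\beta'}F(\lambda x)$ tends to the integral (\ref{int}) with $\eta(E')$ in place of $\eta(p)$. This limit is nonzero for generic $x$, because it becomes a nonzero product of Gamma values and powers when the variables outside $\sigma'$ tend to zero. This is a contradiction.\QED

\subsection{Examples}

\begin{example}{\rm
The last example of \cite{CFKT} has
$$A=\begin{pmatrix}1&1&0&l\\0&1&2&0\end{pmatrix},\qquad w=(0,0,0,1).$$
Let $l\ge2$ be an integer. The facets $\{1,2\}$ and $\{2,3\}$ of $\Delta_{A'}$ have $s=l$ and $s=l/2$. For $l=2$ the hypothesis of \cite[Th.~9]{CFKT} fails, yet the series attached to $\{1,2\}$ is $1$-summable. For $l\ge3$ it is $\{\frac1{l-1},\frac2{l-2}\}$-summable, and it is not Borel summable on any $\Omega$.}
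\end{example}

The next two examples share a method. In both, the first $d$ columns of $A$ are the unit vectors and index the only initial edge $E$. We take $\Re\beta<0$ and $v=(\beta,0,\dots,0)$, and work over a torus in $X^\circ$. There is one vertex $p_i$ at each height $k_i$, and the kernel of $A_{\eta(p_i)}$ is spanned by one vector $\ell^i$. By the proof of Lemma \ref{expo}, the leading terms of level $k_i$ are constant multiples of a power of $y^{\ell^i}$. So $\cP_i\subset\cG_i$ is locally constant along the level sets of
$$\epsilon_i=\ell^i\cdot\phi,\qquad\mbox{where }\phi_j=\arg(-y_j).$$

Let $F$ be the integral (\ref{int}) formed with all the columns and with the parameter $\beta$. Its asymptotic expansion is a nonzero multiple of $\varphi_v$. By homogeneity, it has moderate growth when $\phi$ lies in $(-\frac\pi2,\frac\pi2)^n$ plus the real row span of $A$. On this region $\epsilon_i$ takes all values with
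\begin{equation}\label{strip}
|\epsilon_i|<\frac\pi2\sum_j|\ell^i_j| .
\end{equation}
Hence the class $f_i$ of $F$ in $\cG_i$, continued as a section of that local system, lies in $\cP_i$ and lifts $f_{i-1}$ on the whole strip (\ref{strip}).

\begin{example}{\rm
Theorem \ref{thm-borel}(b) is false for arbitrary open sets in place of $\Omega$. Take $A=(1,5,8)$ and $w=(0,1,2)$. Then $k_1=1/4$, $k_2=2/3$, $\ell^1=(-5,1,0)$ and $\ell^2=(0,-8,5)$. A bounded edge joins the two vertices, so $\varphi_v$ is not Borel summable on any $\Omega$.

Suppose, however, that $|\arg(-x_1^2x_3/x_2^2)|<\pi/10$. For all but finitely many $\theta$ we can choose the branches of $\phi_2$ and $\phi_3$ so that $|\epsilon_1|<\pi$ and $|\epsilon_2-2\epsilon_1|<\pi/2$ at $\theta$. The second quantity does not depend on $t$. On $I_1$ we get $|\epsilon_1|<3\pi$ and $|\epsilon_2|<13\pi/2$, which are the strips (\ref{strip}). So $F$ has moderate growth on $I_1$ and represents $f_1$ there. The series is thus $\frac14$-summable at these $x$.}
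\end{example}

\begin{example}\label{ex-notmin}{\rm
The set $K(E)$ need not be minimal, even on a whole torus. Take
$$A=\begin{pmatrix}1&0&2&6\\0&1&1&4\end{pmatrix},\qquad w=(0,0,2,12).$$
The vertices are $(1,1,1)$, $(1,2,2)$ and $(4,-2,4)$, and any two are joined by an edge. So $K(E)=\{1,2,4\}$. We have
$$\ell^1=(-2,-1,1,0),\qquad \ell^2=(0,-1,-3,1),\qquad \ell^3=\ell^2-\ell^1=(2,0,-4,1).$$
The strips (\ref{strip}) have half-widths $2\pi$, $5\pi/2$ and $7\pi/2$. As $\arg t$ varies, $\epsilon_1,\epsilon_2,\epsilon_3$ move with speeds $2,6,4$.

For all but finitely many $\theta$, choose the branches of $\phi_3$ and $\phi_4$ so that $|\epsilon_1|<\pi$ and $|\epsilon_2|<\pi$ at $\theta$. Then $|\epsilon_1|<2\pi$ on $I_1$. On $I_2$ we have $|\epsilon_2|<5\pi/2$ and $|\epsilon_3|<3\pi$. So $f_1$ lifts $f_0$ on $I_1$, and $F$ itself lifts $f_1$ on $I_2$. The series is therefore $\{1,2\}$-summable in all but finitely many directions, at every point of the torus.}
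\end{example}

\end{document}
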